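\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bdv}{\operatorname{\overline{div}}}

\begin{document}
\title{No Large Horizon Theorem in Three-Dimensional Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In (2+1)-dimensional gravity with $\Lambda>0$, the dominant energy condition
excludes black holes but allows cosmological horizons. We strengthen the no
black hole theorem by a sharp bound on the horizons that remain. An untrapped
or marginally trapped curve that bounds a compact space-like region has length
at most $2\pi/\sqrt{\Lambda+c^2}$, where $c$ is the least norm of its mean
curvature vector. Equality requires de Sitter data. No symmetry, stability or
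slicing condition is assumed. In particular, no marginally trapped curve in a
closed universe is longer than the de Sitter horizon.
\end{abstract}
\maketitle

Gravity in three space-time dimensions carries no waves, but it does have
horizons, and one can ask what an energy condition alone says about them. For
a negative cosmological constant there is the BTZ black hole \cite{BTZ}, whose
horizon can have any length. For a positive one the basic example is the
cosmological horizon of de Sitter space, of length $2\pi/\sqrt\Lambda$. A point
mass shortens this horizon \cite{DJ}, and entropy arguments suggest that
ordinary matter can never lengthen it \cite{Bousso}. The field equation does
not make this obvious. The Kerr--de Sitter solutions \cite{Park} have
arbitrarily long horizons when the angular momentum is large, and one has to
decide whether these can have regular sources.

Ida \cite{Ida} showed that for $\Lambda>0$ the dominant energy condition
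excludes apparent horizons. Galloway, Schleich and Witt \cite{GSW} extended
this to $\Lambda=0$. They also proved that a compact region with strictly
untrapped boundary is a disc containing no marginally outer trapped curve.
Marginally trapped curves nevertheless occur, for instance in the collapsing
shells of Bengtsson and Senovilla \cite{BS}. They are all unstable in
space-like directions, so the stability argument that bounds the area of
four-dimensional black holes does not bound their length. A sharp bound is
known on maximal slices, where the Gauss curvature is at least $\Lambda$. By
the theorem of Toponogov \cite{Top}, as extended by Hang and Wang \cite{HW}, a
boundary with geodesic curvature at least $c\ge0$ then has length at most
$2\pi/\sqrt{\Lambda+c^2}$. This is the two-dimensional case of Min-Oo's
conjecture, which fails in higher dimensions \cite{BMN}. On a general slice,
however, the energy condition gives no lower bound for the Gauss curvature.

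In this letter we answer the question: {\em how long can a horizon be in
three-dimensional gravity with $\Lambda>0$?} We prove the same sharp bound for
an arbitrary slice, by enlarging its metric to one of Gauss curvature at least
$\Lambda$. The construction descends from the Jang reduction of Schoen and Yau
\cite{SY} and its warped version by Bray and Khuri \cite{BK}. We couple the
graph to a conformal factor that stays above a floor, by means of a modified
trace equation, a divergence equation with a source, and a large parameter.
This strategy appears in a recent preprint \cite{OAI} on the Penrose inequality
in three or more space dimensions. No result of that preprint is used here,
and the identities and estimates for our boundary problem are derived below.

Let $({\mathcal M},\langle\,,\rangle)$ be a smooth time-oriented
three-dimensional space-time of signature $(-++)$, with connection $D$. We
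assume the Einstein equation with $\Lambda>0$ and the dominant energy
condition. We put Newton's constant equal to one and, until the theorem is
stated, $\Lambda=1$. Let $\Sigma$ be a compact connected orientable space-like
surface with smooth non-empty boundary. Denote its metric by $g$, its Gauss
curvature by $\cK$, its future unit normal by $N$, and put
$K(X,Y)=\langle D_XN,Y\rangle$. The energy condition is used only in the form
\begin{equation}
\mu:=\cK+\det K-1\ge|J|,\qquad J:=\dv K-d\tr K, \label{dec}
\end{equation}
where $\mu=8\pi T(N,N)$ and $T$ is the stress-energy tensor. On
$\partial\Sigma$ let $m$ be the unit tangent, $\nu$ the outward unit normal,
$k$ the geodesic curvature and $L$ the length. The null normals $N\pm\nu$ have
expansions
\[
\theta_\pm=K(m,m)\pm k .
\]
We call the boundary {\em untrapped} if $\theta_-\le0\le\theta_+$. This
includes the marginal case $\theta_+=0\ge\theta_-$. The mean curvature vector
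of an untrapped boundary has norm $H=\sqrt{-\theta_+\theta_-}$. A black hole
would appear as an inner boundary component with $\theta_-\le0$. To allow for
it, we assume only the following.
\begin{quote}
(B) Each component of $\partial\Sigma$ satisfies $\theta_+\ge0$ throughout or
$\theta_-\le0$ throughout, and each of these two conditions holds on some
component.
\end{quote}

The inequalities in (B) can be made strict by an arbitrarily small change of
the data. Take a function $w_0$ with $\nu(w_0)=1$, put $w=\epsilon(w_0-C)$, and
replace $(g,K)$ by $(e^{2w}g,e^wK)$. The new expansions are
$e^{-w}(\theta_\pm\pm\epsilon)$. The new value of $e^{2w}(\mu-|J|)$ is at least
$1-e^{2w}-\Delta w-\|K\|\,|dw|$, where $\|K\|$ is the maximum of the operator
norm of $K$. This is positive for large $C$ and small $\epsilon$.

If $\partial\Sigma$ were disconnected, it would now split into two non-empty
parts, with $\theta_+>0$ on one and $\theta_-<0$ on the other. Between such
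barriers there is a smooth outermost marginally outer trapped curve
(\cite{AME}; see Theorem 2.4 of \cite{GSW}). Under (\ref{dec}) every marginally
outer trapped curve can be pushed outwards to an outer trapped one
(\cite{Ida}; see Theorem 2.1 of \cite{GSW}), which is a contradiction. So
$\partial\Sigma$ is a single untrapped curve. Up to Proposition \ref{cmp} we
work with the perturbed data, for which $k>|K(m,m)|$ and $H>0$.

We begin with a curvature identity. Let $t$ and $\omega$ be functions on
$\Sigma$. Let $\phi=\Phi(\omega)$ with $\Phi$ positive and non-decreasing, and
write $P=\Phi'/\Phi$. Define
\begin{gather*}
\alpha=\phi\,dt,\qquad W=\sqrt{1+|\alpha|^2},\qquad a=|\alpha|/W,\qquad
\zeta=\omega+\log W,\qquad \xi=K(\alpha^\sharp,\cdot)/W,\\
\bar g=g+\alpha\otimes\alpha,\qquad \hat g=e^{2\omega}\bar g,\qquad
\tilde g=g+(1+P)\,\alpha\otimes\alpha .
\end{gather*}
Bars and hats indicate the metric in use, and unmarked quantities refer to $g$.
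In particular $d\bar A=W\,dA$. The vector $U=WN+\alpha^\sharp$ is unit
time-like, and $X\mapsto X+\alpha(X)U$ is an isometry of $(T\Sigma,\bar g)$
onto $U^\perp$. Put
\[
S(X,Y)=\langle D_XU,Y\rangle
=\phi\nabla^2t(X,Y)+P\,d\omega(X)\,\alpha(Y)+WK(X,Y).
\]
Numerical indices refer to a $\bar g$-orthonormal frame $e_1,e_2$ with coframe
$e^1,e^2$, chosen so that $\alpha=ae^1$ at the point considered. The images of
the frame in $U^\perp$ are there $E_1=W^2e_1+|\alpha|N$ and $E_2=e_2$. For the
connection form $\varpi=\langle DE_2,E_1\rangle$, the Gauss equation of the
subbundle $U^\perp$ and the constraints (\ref{dec}) give
\[
d\varpi(e_1,e_2)=\langle{\rm Riem}(e_1,e_2)E_2,E_1\rangle-\det S_{ij}
=1+\mu+J(\alpha^\sharp)/W-\det S_{ij}.
\]
Transferred to $T\Sigma$, this connection has torsion
$-a(S_{21}e_1+S_{22}e_2)$ on the pair $(e_1,e_2)$. Hence $\varpi$ exceeds the
Levi-Civita form of $\bar g$ by $-a(S_{21}e^1+S_{22}e^2)$, and
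\begin{equation}
\bar\cK=1+\mu+J(\alpha^\sharp)/W-\det S_{ij}-\bdv q,\qquad
q=a(-S_{22}e_1+S_{21}e_2). \label{id}
\end{equation}
The field $q$ is smooth, because $ae_1=\alpha^\sharp/W^2$ and
$\bar g(q,Y)=S(Y,ae_1)-\alpha(Y)\tr_{\bar g}S$. Note also that
$\mu+J(\alpha^\sharp)/W\ge\mu(1-a)\ge\mu/(2W^2)$.

For positive constants $\tau,\delta,\kappa$, put $Z=\tilde g^{-1}(d\zeta+\xi)$
and consider the system
\begin{align}
\tilde g^{ij}(\phi\nabla_i\nabla_jt+WK_{ij})&=\tau Wt,
& t&=0\ \text{ on }\partial\Sigma, \label{A}\\
\bdv(\phi Z)&=\delta\phi-\kappa,
& \phi\,\bar g(Z,\bar\nu)&=\kappa-\delta\phi\ \text{ on }\partial\Sigma.
\label{B}
\end{align}
In our frame $\tilde g^{-1}={\rm diag}(\chi,1)$, where $\chi=1/(1+Pa^2)$, so
that $1-\chi Pa^2=\chi$. With $\sigma=\tau Wt$, Eq.~(\ref{A}) reads
\begin{equation}
\chi(S_{11}-aP\omega_1)+S_{22}=\sigma. \label{Af}
\end{equation}
Moreover $S_{21}=S_{12}+aP\omega_2$, and differentiating $W^2=1+|\alpha|^2$
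gives $(\log W)_i+\xi_i=aS_{i1}$. Substitution yields
\begin{gather}
q+\bar\nabla\omega=Z-\sigma ae_1, \label{qZ}\\
-\det S_{ij}+P\,d\omega(q+\bar\nabla\omega)=Q-\sigma(S_{11}+aP\omega_1),
\qquad Q:=\chi S_{11}^2+S_{21}^2+P\chi\omega_1^2+P\omega_2^2 . \label{Q}
\end{gather}
From $\dv\alpha^\sharp=W^2S_{11}+S_{22}-W\tr K$ we also find
\begin{equation}
\frac{\bdv(\phi\sigma ae_1)}{\phi}
=\frac{\dv(\tau t\phi\,\alpha^\sharp)}{\phi W}
=\frac{\tau\phi|dt|^2}{W}+\sigma(S_{11}+aP\omega_1)
+\frac{\tau tS_{22}}{W}-\tau t\tr K. \label{sig}
\end{equation}
By (\ref{Af}) and the Schwarz inequality, $|S_{22}-\sigma|\le\sqrt Q$.
Therefore $\tau tS_{22}/W\ge\tau^2t^2-|\tau t|\sqrt Q\ge-Q/4$. We now insert
(\ref{id}) into $e^{2\omega}\hat\cK=\bar\cK-\bar\Delta\omega$, and apply
$\bdv Y=\phi^{-1}\bdv(\phi Y)-P\,d\omega(Y)$ to $Y=q+\bar\nabla\omega$. The
terms $\sigma(S_{11}+aP\omega_1)$ in (\ref{Q}) and (\ref{sig}) cancel, and
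(\ref{B}) gives
\begin{equation}
e^{2\omega}\hat\cK\ge1+\frac{\mu}{2W^2}-\tau t\tr K-\delta+\frac\kappa\phi
+\frac{3P}{4(1+P)}|d\omega|^2_{\bar g}. \label{curv}
\end{equation}
On the boundary $\sigma=0$, $\bar\nu=\nu/W$ and $\bar k=k/W$. Also
$S(m,m)=k\alpha(\nu)+WK(m,m)$ and $\bar g(q,\bar\nu)=-\alpha(\nu)S(m,m)/W$.
By (\ref{qZ}),
\begin{equation}
e^\omega\hat k=\bar k+\bar\nu(\omega)
=Wk+\alpha(\nu)K(m,m)+\bar g(Z,\bar\nu)\ge H-\delta+\frac\kappa\phi. \label{bdry}
\end{equation}
The estimate $Wk+\alpha(\nu)K(m,m)\ge H$ used here is that of Liu and Yau
\cite{LY}.

Next we solve the system. Fix $p\ge2$, and choose the constants so that
\[
\delta<\min(1/4,\min H),\qquad 14\tau\|K\|\le\delta,\qquad
\kappa=1+\max k+\max|\cK|+4(2+p)\|K\|^2 .
\]
We want a solution with $\Phi=e^{p\omega}$, but start with a truncation. Given
$M>\kappa/\delta$, let $\Phi$ be smooth with $0\le P\le p$, equal to
$e^{p\omega}$ where $1\le e^{p\omega}\le M$, equal to $1/2$ for large negative
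$\omega$, and constant for large positive $\omega$. The unknowns are $t$ and
$\zeta$. They determine $\omega$ smoothly, since
$\partial\zeta/\partial\omega\ge1$ at fixed $dt$. Thus the coefficients
$\phi,W,\tilde g,\xi$ depend only on position, $dt$ and $\zeta$.

Given $(t,\zeta)\in C^{1,\gamma}\times C^{0,\gamma}$, freeze these
coefficients and solve the resulting linear problems for $(t',\zeta')$, with
$(\zeta'-\zeta)/W$ added to the right side of the differential equation
(\ref{B}). By linear Schauder theory \cite{GT,Lieb} this defines a compact
continuous map. By the Leray--Schauder theorem (Theorem 11.3 of \cite{GT}) it
has a fixed point, provided that the solutions of
$(t,\zeta)=\lambda(t',\zeta')$ with $0\le\lambda\le1$ are uniformly bounded.
Such a solution satisfies (\ref{A}) with $\lambda K$ in place of $K$. For all
test functions $u$ it also satisfies
\begin{equation}
\int\phi W\tilde g^{-1}(d\zeta+\lambda\xi,du)\,dA
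+\int\big[\lambda W(\delta\phi-\kappa)+(1-\lambda)\zeta\big]u\,dA
+\lambda\oint(\delta\phi-\kappa)u\,ds=0 . \label{weak}
\end{equation}

We first bound $t$ and $dt$ independently of $\lambda$ and $M$. We write $K$
for $\lambda K$, which obeys the same bounds. The maximum principle gives
$\tau|t|\le2\|K\|$. Where $dt\ne0$, let $n=\nabla t/|dt|$, let $e$ be a
$g$-unit vector orthogonal to $n$, and put $\eta=1/[1+(1+P)|\alpha|^2]$. Then
(\ref{A}) becomes
\[
a\,(t_{ee}+\eta t_{nn})/|dt|+K_{ee}+\eta K_{nn}=\tau t .
\]
If $|dt|\ge2$, then $|\alpha|\ge1$, $\eta\le4/|dt|^2$ and
$0\le a^{-1}-1\le(2+p)\eta/2$. Hence
\begin{equation}
\left|\frac{t_{ee}+\eta t_{nn}}{|dt|}+K_{ee}-\tau t\right|\le C_1\eta,
\label{steep}
\end{equation}
where $C_1>0$ depends only on $p$ and $\|K\|$.

Let $d_\partial$ be the distance to the boundary. In a thin collar its level
curves have curvature $k'$ exceeding $|K_{ee}|$ by a fixed amount. At a
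positive interior maximum of $t-C_2d_\partial$ in this collar we have
$|dt|=C_2$, $t_{nn}\le0$ and $t_{ee}\le-C_2k'$. So (\ref{steep}) gives
$\tau t\le-k'+K_{ee}+4C_1/C_2^2$, which is negative for large $C_2$ and thus
impossible. The same argument applies to $-t$. Taking $C_2$ large enough to
control $t$ outside the collar as well, we obtain $|t|\le C_2d_\partial$ on
$\Sigma$.

In the interior we use the two-point method \cite{IL}. Extend $(g,K)$ slightly
beyond $\Sigma$, and let $r=r(x,y)$ be the distance, restricted to $r\le r_0$
with $r_0$ small. Put $\psi(r)=B(1-e^{-C_1r})/C_1$. Suppose that
$t(x)-t(y)-\psi(r)$ has a positive maximum. For large $B$, the bounds just
proved show that $0<r<r_0$ there and that both points are interior. At both
points $|dt|=\psi'\ge2$, and $n$ is tangent to the geodesic from $y$ to $x$.
Moving one point along this geodesic, and then moving both in the parallel
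direction $e$, we get
\[
t_{nn}(x)\le-C_1\psi',\qquad t_{nn}(y)\ge C_1\psi',\qquad
t_{ee}(x)-t_{ee}(y)\le\psi' r\max|\cK| .
\]
By (\ref{steep}), the quantity $t_{ee}/\psi'+K_{ee}-\tau t$ is non-negative at
$x$ and non-positive at $y$, whatever the two values of $\eta$ may be.
Subtraction gives $\tau[t(x)-t(y)]\le(\max|\cK|+\max|\nabla K|)\,r$. For large
$B$ this contradicts $t(x)-t(y)>\psi'(r_0)r$. Hence $|dt|\le B$, with $B$
independent of $\lambda$ and $M$.

For fixed $M$, both equations are now uniformly elliptic and $\zeta-\omega$ is
bounded. We shall use Stampacchia's lemma \cite{St} three times. It says that
if a non-increasing function $V\ge0$ obeys
\begin{equation}
(l'-l)^8V(l')\le CV(l)^\beta\qquad(l'>l\ge l_0) \label{st}
\end{equation}
with $\beta>1$, then $V$ vanishes beyond
$l_0+C_\beta[CV(l_0)^{\beta-1}]^{1/8}$.

Where $|\zeta|$ is large, the square bracket in (\ref{weak}) has the sign of
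$\zeta$ and is bounded away from zero, and $\delta\phi-\kappa$ has the same
sign. Let $V(l)$ be the area of $\{\zeta>l\}$. For large $l$ the test function
$u=(\zeta-l)_+$ gives $\int(|du|^2+u)\,dA\le CV(l)$. The Sobolev inequality
then gives (\ref{st}) with $\beta=4$. So $\zeta$ is bounded above, and in the
same way below. The De Giorgi--Nash estimate for the conormal problem
\cite{Lieb} now bounds $\zeta$ in $C^{0,\gamma}$. In two dimensions, a solution
of a uniformly elliptic non-divergence equation with bounded coefficients,
bounded right side and zero boundary values obeys a $C^{1,\gamma}$ estimate
(Sec.~12.2 of \cite{GT}; at the boundary one flattens and reflects oddly). This
applies to $t$. Both exponents depend only on the ellipticity bounds, and we
take the smaller one as $\gamma$. A solution of (\ref{A}) and (\ref{B})
therefore exists, and it is smooth by repeated use of the Schauder estimates.

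This solution has $\omega\ge0$. Indeed, if $\omega$ is least at a boundary
point, then $e^\omega\hat k\le\bar k\le\max k$ there, and (\ref{bdry}) gives
$\phi\ge1$. At an interior minimum we have $d\phi=0$, $\nabla^2\phi\ge0$ and
$e^{2\omega}\hat\cK\le\bar\cK$. Now $\bar g$ is the metric of the graph $z=t$
in $g+\phi^2dz^2$. At this point its second fundamental form is, up to sign,
$h=\phi\nabla^2t/W$, and (\ref{A}) gives $|\chi h_{11}+h_{22}|\le4\|K\|$. By
the Gauss equation,
\[
\bar\cK=\frac{\cK}{W^2}-a^2\frac{\nabla^2\phi(e_2,e_2)}{\phi}+\det h_{ij}
\le\max|\cK|+4(1+p)\|K\|^2 .
\]
Comparison with (\ref{curv}) and our choice of $\kappa$ again give $\phi\ge1$.

To remove the truncation we bound $\zeta$ independently of $M$. In this
paragraph no constant depends on $M$. Equation (\ref{weak}) with $\lambda=1$
and $u=1$ reads
\begin{equation}
\int\phi\,d\bar A+\oint\phi\,ds=\frac\kappa\delta\,(\bar A+L), \label{mean}
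\end{equation}
where $\bar A=\int W\,dA$. Since $W\le(1+B)\phi$, the function $W$ is bounded
where $\phi\le2\kappa/\delta$. Elsewhere $\kappa W/\delta\le\phi W/2$. So
(\ref{mean}) gives $\int\phi W\,dA\le C$. We also have
$\min(e^\zeta,M)\le\phi W\le e^{p\zeta}$. For all large $M$ we can therefore
fix a level $l_0$ such that $\{\zeta>l_0\}$ has at most half the area of
$\Sigma$ and $\delta\phi>\kappa$ on this set. The eigenvalues of
$\phi W\tilde g^{-1}$ are at least $1/[(1+p)(1+B)]$, and $|\xi|\le\|K\|$.
Testing with $u=(\zeta-l)_+$ for $l\ge l_0$ gives
\[
\int|du|^2\,dA\le C\int_{\zeta>l}\phi W\,dA .
\]
Thus $(\zeta-l_0)_+$ is bounded in the Sobolev space $W^{1,2}$. By Trudinger's
inequality (Theorem 7.15 of \cite{GT}), $e^{p\zeta}$ is bounded in $L^2$. The
right side above is then at most $CV(l)^{1/2}$, which gives (\ref{st}) with
$\beta=2$. Hence $\omega\le\zeta\le C$. For large $M$ we have
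$\phi=e^{p\omega}$ and $P=p$ everywhere.

The term $\tau t\tr K$ in (\ref{curv}) is controlled by the curvature itself.
Where $|t|\le7$, we have
$e^{2\omega}\hat\cK\ge\frac12+\frac12|d\omega|^2_{\bar g}$. Suppose that $|t|$
reaches $7$, and take a $\hat g$-shortest curve from $\partial\Sigma$ to
$\{|t|=7\}$. It is a geodesic lying in $\{|t|\le7\}$. Its $\bar g$-length is at
least $\int\phi|dt|\ge7$. Apply the second variation formula to the normal
displacement $e^{\omega/2}u$, where $u$ vanishes at both ends. With primes
denoting derivatives in $\bar g$-arc length, we get
\[
\int e^{2\omega}\hat\cK u^2\,d\bar s\le\int(u'+\omega'u/2)^2\,d\bar s
\le\int(2u'^2+\omega'^2u^2/2)\,d\bar s .
\]
So $\int u^2\le4\int u'^2$ for all such $u$, and the length is at most
$2\pi<7$. This contradiction shows that $|t|<7$ on $\Sigma$. We conclude that
\begin{equation}
\hat g\ge g,\qquad e^{2\omega}\hat\cK\ge1-2\delta+\frac{\mu}{2W^2},\qquad
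e^\omega\hat k\ge H-\delta>0 . \label{hat}
\end{equation}
By the Gauss--Bonnet theorem, $\Sigma$ is a disc and
$\bar A\le2\pi/(1-2\delta)$.

Now let $p\to\infty$ with $\delta$ and $\tau$ fixed. By (\ref{mean}), the mean
of $e^{p\omega}$ for the measure $d\bar A+ds$ is $\kappa/\delta=O(p)$. By
Jensen's inequality the mean of $e^{2\omega}$ is at most
$(\kappa/\delta)^{2/p}$. Since $\omega\ge0$, this means
\begin{equation}
\int(e^{2\omega}-1)\,d\bar A+\oint(e^{2\omega}-1)\,ds\to0 . \label{small}
\end{equation}
In particular the area $\hat A$ and the boundary length $\hat L$ stay between
positive constants.

To turn (\ref{small}) into a pointwise statement, we need Sobolev inequalities
for $\hat g$ that are uniform in $p$. In this paragraph and the next,
distances, norms and integrals refer to $\hat g$. Let $\hat D$ be the diameter.
Let $\hat R$ be the largest distance from the boundary, attained at $x_0$, and
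let $\rho$ be the distance from $x_0$. As $\hat\cK>0$ and $\hat k>0$, any two
points are joined by a minimizing geodesic, and $\hat A\le\hat R\hat L$. The
distance from the boundary is concave along geodesics \cite{CG}, so that
$\rho\,\hat\nu(\rho)\ge\hat R$ on the boundary. Laplacian comparison gives
$\hat\Delta\rho^2\le4$ in the sense of distributions. Therefore
\begin{equation}
\hat R\oint u\le\int(2u+\hat D|du|)\qquad(u\ge0). \label{trace}
\end{equation}
Taking $u=1$ gives $\hat R\le2\hat A/\hat L$, and
$\hat D\le2\hat R+\hat L/2$. So $\hat D$ and $1/\hat R$ are bounded. In polar
coordinates about any point $x$, the area density divided by the radius is
non-increasing. Integration along the radial geodesics then gives
\[
\Big|u(x)-\frac1{\hat A}\int u\Big|\le\frac{\hat D^2}{2\hat A}
\int\frac{|du|}{{\rm dist}(x,\cdot)},\qquad
\int{\rm dist}(x,\cdot)^{-\beta}\le\frac{2\pi\hat D^{2-\beta}}{2-\beta}
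\quad(\beta<2).
\]
By Young's inequality, every finite $L^j$ norm of $u$ minus its mean is at most
a uniform multiple of $\|du\|_{L^2}$. Combining this with (\ref{trace}) applied
to $u^8$, we get
\begin{equation}
\|u\|_{L^8(\Sigma)}+\|u\|_{L^8(\partial\Sigma)}\le C\|du\|_{L^2(\Sigma)}
\label{sob}
\end{equation}
whenever $u$ vanishes on half of the area, with $C$ independent of $p$.

Put $f=(1-2\delta)(1-e^{-2\omega})$ on $\Sigma$ and
$f_\partial=(H-\delta)(1-e^{-\omega})$ on $\partial\Sigma$. These functions are
uniformly bounded, and by (\ref{small}) they tend to zero in $L^1$, hence in
$L^2$. Solve the Neumann problem
\[
-\hat\Delta v=f-f_0,\qquad \hat\nu(v)=f_\partial,\qquad \max v=0,
\]
where $f_0=(\int f+\oint f_\partial)/\hat A\to0$. Test it with $(v-l)_+$, for
$l$ above a median of $v$, and let $V(l)$ be the area plus the boundary length
of $\{v>l\}$. Then (\ref{sob}) gives (\ref{st}) with $\beta=3$ and with a
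constant that tends to zero. The same holds for $-v$, so $v\to0$ uniformly.

Finally, set $g_*=(1-2\delta-f_0)e^{2v}\hat g$ and
$F=\mu/[2(1-2\delta-f_0)e^{2v+2\omega}W^2]$. By (\ref{hat}), we have
$\cK_*\ge1+F$ and $k_*\ge H-\delta>0$. The Schwarz inequality gives
\[
\int F\,dA_*=\int\frac{\mu}{2W}\,dA
\ge\frac1{2\bar A}\Big(\int\sqrt\mu\,dA\Big)^2 .
\]
We take the initial perturbation small, then $\delta$ small, and then $p$
large. This proves the following for the original data.

\begin{prop}\label{cmp}
Assume (\ref{dec}) and (B). Then $\Sigma$ is a disc with untrapped boundary.
For every $\epsilon>0$ there are a smooth metric $g_*\ge(1-\epsilon)g$ and a
smooth function $F$ with $0\le F\le1+\max\mu$ such that
\[
\cK_*\ge1+F,\qquad k_*>\max(H-\epsilon,0),\qquad
\int F\,dA_*\ge\frac1{4\pi}\Big(\int\sqrt\mu\,dA\Big)^2-\epsilon .
\]
\end{prop}

It remains to bound the length. We follow the conformal argument of Hang and
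Wang \cite{HW}, keeping track of $F$. The problem $\Delta_*w=\cK_*-e^{2w}$,
with $w=0$ on the boundary, has the supersolution $0$. The solution of
$\Delta_*w=\cK_*$ with the same boundary values is a subsolution. Hence there
is a solution $w\le0$. The disc $e^{2w}g_*$ has curvature one and strictly
convex boundary, so it is isometric to a convex domain of the unit sphere
\cite{HW}. Its boundary curve $x(s)$ has length $L_*\ge\sqrt{1-\epsilon}\,L$
and curvature $k_0=k_*+\nu_*(w)$.

Let $w_1$ solve $\Delta_*w_1=F$ with zero boundary values, and put
$b=\nu_*(w_1)$. Since $\Delta_*w\ge F$, we have $w\le w_1\le0$. Therefore
\begin{equation}
k_0\ge H-\epsilon+b,\qquad \oint b\,ds_*=\int F\,dA_*,\qquad
0\le b\le\frac\pi2\max F . \label{k0}
\end{equation}
For the last inequality, note that the $g_*$-distance $d_*$ to the boundary is
superharmonic and at most $\pi/2$. So $-w_1\le\frac12(\pi d_*-d_*^2)\max F$ by
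the maximum principle.

The inward unit normal $y(s)$ of the spherical curve obeys $x''=-x+k_0y$ and
$y'=-k_0x'$. It bounds the polar convex set, whose area is $2\pi-L_*$. Thus a
convex spherical curve has length at most $2\pi$, and so $L\le2\pi$. Write
\[
c=\min H,\qquad
{\mathcal E}=\oint(H-c)\,ds+\frac1{4\pi}\Big(\int\sqrt\mu\,dA\Big)^2 .
\]
If $c>0$, take $\epsilon<c$ and put $\varrho=\arctan(c-\epsilon)$. The outer
parallel curve $x\cos\varrho-y\sin\varrho$ is simple. It is convex because
$k_0\ge\tan\varrho$. Its length $\oint(\cos\varrho+k_0\sin\varrho)\,ds_*$ is
therefore at most $2\pi$. Using (\ref{k0}) and letting $\epsilon\to0$, we
obtain
\begin{equation}
L\sqrt{1+c^2}+\frac{c}{\sqrt{1+c^2}}\,{\mathcal E}\le2\pi , \label{main}
\end{equation}
which also holds for $c=0$.

If $c>0$ and $L\sqrt{1+c^2}=2\pi$, then ${\mathcal E}=0$ by (\ref{main}). The
same is true if $c=0$ and $L=2\pi$. In that case the areas of the polar sets
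tend to zero with $\epsilon$. Along a subsequence these sets converge to a
convex set without interior, which lies on a great circle $z^\perp$. So
$y\cdot z\to0$ uniformly. The function $u=x\cdot z$ satisfies
$u^2+u'^2=1-(y\cdot z)^2$ and $u''+u=k_0\,y\cdot z$. The last expression tends
to zero in $L^1$, because $\oint k_0\le2\pi$. Along a further subsequence,
$u\to\sin(s-s_0)$ in $C^1$. Since $(y\cdot z)'=-k_0u'$, the integral of $k_0$
tends to zero on every closed interval on which $\cos(s-s_0)\ne0$. The
functions $H+b$ are uniformly bounded, so (\ref{k0}) gives
$\oint(H+b)\,ds_*\to0$. Hence ${\mathcal E}=0$.

When ${\mathcal E}=0$ we have $H\equiv c$, $\mu\equiv0$ and $J\equiv0$. The
constraints are then the Gauss--Codazzi equations for a surface in de Sitter
space, and $\Sigma$ is simply connected. Restoring $\Lambda$, we arrive at the
following theorem.

\begin{theo}\label{thm}
Let a three-dimensional space-time satisfy the Einstein equation with
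$\Lambda>0$ and the dominant energy condition. Let $\Sigma$ be a compact
connected orientable space-like surface whose boundary satisfies (B). Then:

(i) $\Sigma$ is a disc with untrapped boundary. In particular, it has no
black hole as an inner boundary.

(ii) For every $\epsilon>0$ it carries a metric $g_*\ge(1-\epsilon)g$ with
Gauss curvature at least $\Lambda$ and convex boundary.

(iii) With $c=\min H\ge0$ and $\mu=8\pi T(N,N)$, the length $L$ of the
boundary obeys
\[
L\sqrt{\Lambda+c^2}+\frac{c}{\sqrt{\Lambda+c^2}}
\left[\oint(H-c)\,ds+\frac{\Lambda}{4\pi}\Big(\int\sqrt\mu\,dA\Big)^2\right]
\le2\pi .
\]

(iv) If $L=2\pi/\sqrt{\Lambda+c^2}$, then $H$ is constant, $\mu$ vanishes, and
$(\Sigma,g,K)$ are the data of a space-like disc immersed in de Sitter space.
\end{theo}

Part (i) is the no black hole theorem of \cite{Ida,GSW}. The other parts are
the new content, and they extend \cite{Top,HW} from maximal slices to all
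slices. The bound is attained for every $c\ge0$ by a round disc in a static
slice of de Sitter space. For $c=0$ that disc is the hemisphere inside the
cosmological horizon. Both boundary inequalities are needed, since an expanding
flat slice of de Sitter space contains arbitrarily large discs with
$\theta_+>0$.

The theorem applies to every marginally trapped curve in a closed universe.
Consider a simple closed curve in a closed orientable space-like surface, with
one null expansion zero and the other not changing sign. Cutting along it
produces one boundary component with $\theta_+=0$ and one with $\theta_-=0$.
By (i), the curve must separate the surface. One of the two sides then has
untrapped boundary, according to the sign of the second expansion. Hence the
curve bounds a disc and
\[
L\le2\pi/\sqrt\Lambda .
\]
Its entropy $L/4$ never exceeds that of de Sitter space.

We can also settle the question about spinning sources raised at the beginning.
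In the Kerr--de Sitter solution with mass $E$ and angular momentum $j$, the
symmetric circle of length $2\pi r$ in the stationary region has
$r^2H^2=1-8E-\Lambda r^2+16j^2/r^2$. Suppose that this circle encloses a
regular compact source obeying the dominant energy condition, which need not be
symmetric or stationary. Then (iii) gives $r^2(\Lambda+H^2)\le1$, and therefore
\[
E\ge2j^2/r^2\ge2\Lambda j^2 .
\]
The inequality $E\ge2\Lambda j^2$ says exactly that the cosmological horizon is
no longer than $2\pi/\sqrt\Lambda$. So the solutions with longer horizons have
no such source.

Like the original no black hole theorem, Theorem \ref{thm} is a statement about
a single slice. It covers the bifurcation curve of a stationary horizon, where
both expansions vanish. It does not cover the event horizon of an evolving
space-time, whose sections need not be untrapped. We have also not classified
the discs in de Sitter space for which equality holds.

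\begin{thebibliography}{99}
\bibitem{BTZ} M. Ba\~nados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett.
{\bf 69}, 1849 (1992).
\bibitem{DJ} S. Deser and R. Jackiw, Ann. Phys. (N.Y.) {\bf 153}, 405 (1984).
\bibitem{Bousso} R. Bousso, J. High Energy Phys. 11 (2000) 038.
\bibitem{Park} M.-I. Park, Phys. Lett. B {\bf 440}, 275 (1998),
hep-th/9806119.
\bibitem{Ida} D. Ida, Phys. Rev. Lett. {\bf 85}, 3758 (2000), gr-qc/0005129.
\bibitem{GSW} G. J. Galloway, K. Schleich and D. M. Witt, Commun. Math. Phys.
{\bf 310}, 285 (2012), arXiv:1005.0168.
\bibitem{BS} I. Bengtsson and J. M. M. Senovilla, arXiv:2503.19187.
\bibitem{Top} V. A. Toponogov, Dokl. Akad. Nauk SSSR {\bf 124}, 282 (1959).
\bibitem{HW} F. Hang and X. Wang, J. Geom. Anal. {\bf 19}, 628 (2009),
arXiv:0911.0380.
\bibitem{BMN} S. Brendle, F. C. Marques and A. Neves, Invent. Math. {\bf 185},
175 (2011).
\bibitem{SY} R. Schoen and S.-T. Yau, Commun. Math. Phys. {\bf 79}, 231 (1981).
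\bibitem{BK} H. L. Bray and M. A. Khuri, Asian J. Math. {\bf 15}, 557 (2011).
\bibitem{OAI} OpenAI, {\em The spacetime Penrose inequality and enclosing
area}, preprint dated September 27, 2026, github.com/openai/math.
\bibitem{AME} L. Andersson and J. Metzger, Commun. Math. Phys. {\bf 290}, 941
(2009); M. Eichmair, Commun. Math. Phys. {\bf 294}, 745 (2010).
\bibitem{LY} C.-C. M. Liu and S.-T. Yau, Phys. Rev. Lett. {\bf 90}, 231102
(2003).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential
Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983).
\bibitem{Lieb} G. M. Lieberman, {\em Oblique Derivative Problems for Elliptic
Equations} (World Scientific, Singapore, 2013).
\bibitem{IL} H. Ishii and P.-L. Lions, J. Differential Equations {\bf 83}, 26
(1990).
\bibitem{St} G. Stampacchia, Ann. Inst. Fourier {\bf 15}, 189 (1965).
\bibitem{CG} J. Cheeger and D. Gromoll, Ann. Math. {\bf 96}, 413 (1972).
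\end{thebibliography}
\end{document}
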